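\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}
\title{Matter-wave random laser with arbitrarily narrow lines in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A disordered medium emits atoms selectively if Anderson localization holds back
all energies but a few. Such filters have been predicted for correlated speckle
potentials within the Born approximation or the self-consistent theory. We obtain
one without either approximation, by letting a random field couple atoms in an
optical lattice to immobile internal levels. In every dimension the medium is
exactly transparent at prescribed energies and localizes the rest of the band,
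apart from arbitrarily small neighborhoods of these energies. In three and more
dimensions, for uniformly distributed intensities, a recent theorem on the
Anderson model allows us to prove that lines placed near the band bottom open into
windows of absolutely continuous spectrum. A large sample then emits all atoms with
energies in the windows and none from the stop band.
\end{abstract}

\maketitle

In an optical random laser a disordered medium replaces the cavity, and multiple
scattering selects the emitted frequencies \cite{wiersma}. In an atom laser a
Bose-Einstein condensate is the coherent source of a beam \cite{mewes}.
P\l{}odzie\'n and Sacha joined the two ideas \cite{ps}. If a condensate is placed
in a disorder that localizes all energies outside a few windows, only atoms from
these windows can get out.

Their filter is a speckle potential with gaps in its power spectrum (see also
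Ref.~\cite{ik}). In one dimension (1D) the Born term of the inverse localization
length vanishes in the windows, but higher orders generally do not
\cite{lugan,yuan}. In 2D the mean-free path is finite at all momenta, and the
filtering was inferred from an approximate formula for the localization length.
The 3D case was left as an expectation. Piraud, Aspect and Sanchez-Palencia found,
within the self-consistent theory, a band of extended states inside the localized
region of a tailored 3D speckle \cite{piraud}. On the rigorous side, a recent
preprint establishes absolutely continuous spectrum for the weakly disordered 3D
Anderson model \cite{oai}. The localized interval obtained there lies below the
free band, so it stops no atom that could propagate outside the medium. We know of
no proof that a 3D disorder can have narrow pass windows inside a localized band.
The difficulty is that the known localization proofs need strong disorder in the
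bulk of the band, while extended states need weak disorder.

In this letter we meet both requirements by making the disorder strength depend on
the energy of the atom. The principle is that of the Christiansen filter, a powder
that is index-matched to a liquid at one wavelength \cite{christiansen}. We realize
it with the dark states of electromagnetically induced transparency \cite{fl}.
Their effect on localization has been studied for photons in 1D waveguides
\cite{ws,ms}. Transparent energies also occur in the random dimer model
\cite{dimer} and in engineered product disorder \cite{rcr}, and reductions to an
energy-dependent potential have been used for quasiperiodic networks \cite{zll}.
What we add is a proof of the filter action at strong coupling, including finite
windows in 3D and the spectrum emitted by a finite sample.

Consider noninteracting atoms on the lattice $\mathbb Z^d$. In the internal state
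$g$ they hop with unit amplitude. The hopping Hamiltonian $H_0$ has the dispersion
$\varepsilon(k)=-2\sum_i\cos k_i$ and the band $[-2d,2d]$. The long-lived states
$e,s_1,\dots,s_N$ are pinned to the sites, as in a state-dependent lattice
\cite{vega,krinner}. A random field of amplitude $\Omega_x$ couples $g$ to $e$, and
uniform fields of amplitude $c>0$ couple $e$ to each $s_j$:
\bea
(H\psi)_g&=&H_0\psi_g+\Omega\psi_e,\nonumber\\
(H\psi)_e&=&\Omega\psi_g+c\,{\textstyle\sum_j}\psi_j,\label{ham}\\
(H\psi)_j&=&E_j\psi_j+c\,\psi_e.\nonumber
\eea
The phase of $\Omega_x$ can be absorbed in the pinned states, so
$\Omega_x=\sqrt{I_x}$. The intensities $I_x$ are independent. Their common density
is at most $1/\bar I$ and has zero in its support. This covers the exponential
law of a speckle with mean $\bar I$ and the uniform law on $[0,2\bar I]$. We write
$\av$ for the disorder average, $|x|=\sum_i|x_i|$, and $P_\Delta$ for the spectral
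projections of $H$.

Let $h$ be the matrix acting on the pinned levels of one site. When these levels
are eliminated, the $g$ block of $(H-z)^{-1}$ becomes
\be
G(z)=[H_0+\chi(z)I-z]^{-1},
\label{green}
\ee
where $\chi(z)=\langle e|(z-h)^{-1}|e\rangle$ has $\im\chi<0$ for $\im z>0$. The
effective disorder strength $\lambda=\bar I\chi$ is given by
\be
\frac1{\lambda(z)}=\frac z{\bar I}-\sum_{j=1}^N\frac{w}{z-E_j},
\qquad w=\frac{c^2}{\bar I}.
\label{lam}
\ee
It vanishes at the detunings $E_j$, which will be the laser lines, and $w$ will
set their width. We take the $E_j$ inside the band and different from its critical
energies $-2d+4n$, and we assume
\be
\bar I\ge800d^3,\quad Nw\le1,\quad |E_i-E_j|\ge2Nw
\label{ass}
\ee
for $i\ne j$. Define the stop band $S$ as the open set of energies with
\be
|E|+1<\frac{\bar I}{256d^2},\quad \min_j|E-E_j|>256d^2Nw.
\ee
It contains the whole band apart from a set of measure at most $512d^2N^2w$.
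Equation (\ref{lam}) gives
\be
|\lambda(E+i\eta)|>128d^2\quad\mbox{for }E\in S,\ 0\le\eta\le1.
\label{strong}
\ee
For $|z-E_j|\le w/4$, the terms of (\ref{lam}) other than $-w/(z-E_j)$ add up to at
most 2 in modulus. Hence in that disk
\be
\tfrac23|z-E_j|\le w|\lambda(z)|\le2|z-E_j|.
\label{weak}
\ee
Almost surely every $\Omega_x$ is positive, and the vectors $h^n|e\rangle$ span the
pinned levels. The states $|x,g\rangle$ therefore generate the whole Hilbert space
under $H$, and their spectral measures determine the spectral type.

To describe emission we take a sample $\Lambda=\{\max_i|x_i|\le R\}$ and detect the
mobile atoms that reach its surface. Let $\Gamma$ project on the $g$ states with
$\max_i|x_i|=R$. The sample evolves with $K=H_\Lambda-i\Gamma$. For an initial
state $\varphi$, restricted to $\Lambda$, the energy spectrum of the atoms detected
during a time $T\ge1$ is
\be
J(E)=\frac1\pi\left\|\Gamma(K-E-i/T)^{-1}\varphi\right\|^2.
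\label{spec}
\ee
Indeed, by Plancherel's theorem $\int J\,dE$ is the detection rate
$2\|\Gamma e^{-iKt}\varphi\|^2$ integrated over $t>0$ with the weight $e^{-2t/T}$.
In particular $\int J\,dE\le\|\varphi\|^2$. In limits $R\to\infty$, the time $T$ is
a nonrandom function of $R$. Constants $C$ never depend on $R$ or $T$.

We start with two properties that hold in every dimension and for every intensity
law admitted above. The first concerns the stop band.

{\it (A) Almost surely the spectrum of $H$ contains $[-2d,2d]$ and is pure point in
$S$. Moreover,
\be
\av\sup_t|\langle x,g|e^{-iHt}P_S|y,g\rangle|\le C\,2^{-2|x-y|/3}.
\label{dyn}
\ee
If $T\le2^{R/4}$, then almost surely $\int_SJ\,dE\to0$ as $R\to\infty$, for every
initial state.}

There are almost surely arbitrarily large cubes in which all $I_x$ are arbitrarily
small. Free wave packets in these cubes are approximate eigenstates, so the
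spectrum contains the band. Thus the stop band is not a spectral gap.

For localization we adapt the fractional moment method \cite{am,aw}. Restrict
(\ref{green}) to a finite set of sites, with or without the term $-i\Gamma$.
Eliminating all sites but $x$ gives, for $y\ne x$,
\be
G(x,x)=\frac1{\chi I_x-a},\qquad G(x,y)=G(x,x)\,r.
\label{schur}
\ee
Here $r=\sum_{x'}G'(x',y)$, the sum runs over the neighbors of $x$, and $G'$ is the
Green function with $x$ deleted. Neither $a$ nor $r$ depends on $I_x$. Let $z$ be
as in (\ref{strong}). If $z$ is real we exclude the poles of $\chi$, and the
inverses then exist almost surely. For every complex $a$, the average of
$|\chi I_x-a|^{-1/2}$ over $I_x$ is at most
\[
\frac{1}{\bar I|\chi|^{1/2}}\int_{-\bar I/2}^{\bar I/2}\frac{dt}{|t|^{1/2}}
=\left(\frac8{|\lambda|}\right)^{1/2}\le\frac1{4d}.
\]
We iterate (\ref{schur}) and use the subadditivity of the square root. There are at
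most $(2d)^n$ paths of length $n$ starting at $x$, so
\be
\av|G(x,y)|^{1/2}\le\frac1{4d}\sum_{n\ge|x-y|}2^{-n}=\frac{2^{-|x-y|}}{2d},
\label{fm}
\ee
and consequently $\av|r|^{1/2}\le2^{1-|x-y|}$.

At $z=E+i/T$ we have $|G(x,y)|\le T$. For $\varphi=|x,g\rangle$, Eq.~(\ref{fm})
therefore gives
\be
\av J(E)\le C_xR^{d-1}T^{3/2}2^{-R},\qquad E\in S.
\label{dark}
\ee
For a pinned state at $x$, the $g$ component of $(K-z)^{-1}\varphi$ has an extra
factor of modulus at most $\Omega_xT$. The sequence $R^{d-1}T^{7/2}2^{-R}$ is
summable for $T\le2^{R/4}$, so $\int_SJ\,dE\to0$ almost surely for every basis
state. This extends to all $\varphi$, because $(\int_SJ\,dE)^{1/2}$ is a seminorm
bounded by $\|\varphi\|$.

To obtain (\ref{dyn}), take a finite cube without absorption. Then $a(z)$ and
$r(z)$ are rational, and $\im a>0$ for $\im z>0$. Let $m_x(E)$ be the weight of an
eigenvalue $E\in S$ in the state $|x,g\rangle$. By (\ref{schur}) it is nonzero
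exactly when $I_x=u(E)$, where $u=a/\chi$, and then
\[
m_x=\frac{1}{a'-\chi'I_x}=\frac1{|\chi u'|}.
\]
Outside finitely many values of $I_x$, no such $E$ is a pole of $r$, and the $x,y$
element of the eigenprojection is $m_xr$. Changing the integration variable from
$I_x$ to $E$ yields
\[
\av\sum_{E\in S}m_x|r|^{1/2}\le\int_S\frac{\av|r|^{1/2}}{|\lambda|}\,dE
\le C\,2^{-|x-y|}.
\]
The Schwarz inequality gives $m_xr^2\le m_y$, and $\sum_Em_y\le1$. Write
$m_x|r|=(m_x|r|^{1/2})^{2/3}(m_xr^2)^{1/3}$ and apply H\"older's inequality. We
find
\be
\av\sum_{E\in S}m_x|r|\le C\,2^{-2|x-y|/3}.
\label{corr}
\ee
The sum is the total variation on $S$ of the $x,y$ spectral measure. These measures
converge weakly as the cube grows, and total variation on an open set is lower
semicontinuous. By Fatou's lemma the bound holds on $\mathbb Z^d$, which proves
(\ref{dyn}).

Finally, let $\Delta\subset S$ be compact and free of poles of $\chi$. On $\Delta$
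the spectral measures of the pinned components at $y$ are those of the $g$
component multiplied by $\Omega_y(E-h)^{-1}|e\rangle$. By (\ref{corr}) and the
finiteness of each $\Omega_y$, the components of $e^{-iHt}P_\Delta|x,g\rangle$ are
bounded uniformly in $t$ by a square summable sequence, provided $\Omega_y$ grows
at most polynomially in $|y|$. This holds almost surely when $\av I_y<\infty$,
which is true for both our examples and which we include among the assumptions on
the intensity law. The RAGE theorem \cite{aw} then excludes continuous spectrum in
$\Delta$, hence in $S$.

The second property concerns the lines. If $\varepsilon(k)=E_j$, then
\be
\psi_g=e^{ik\cdot x},\qquad\psi_j=-\frac{\Omega_x}{c}\,e^{ik\cdot x},
\label{plane}
\ee
with all other components zero, solves $H\psi=E_j\psi$. So atoms of energy $E_j$
are not scattered at all, for any direction and any realization. This produces a
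peak in the emission. Put $G_0=(H_{0,\Lambda}-i\Gamma-E_j)^{-1}$. For a normalized
state $\varphi$ of mobile atoms, $J_0=\|\Gamma G_0\varphi\|^2/\pi$ is the emission
of the empty lattice at $E_j$ for $T=\infty$. Let
$m=\max(1,\max_\Lambda I_x/\bar I)$. It is at most 2 for the uniform law and almost
surely $O(\ln R)$ for a speckle.

{\it (B) There are $C,c_0>0$, depending only on $d$ and $E_j$, such that for every
realization and every $z=E+i/T$ with $|z-E_j|\le c_0w/(mR)$,
\be
\left|\sqrt{J(E)}-\sqrt{J_0}\right|\le C\,mR^{3/2}\,\frac{|z-E_j|}{w}.
\label{peak}
\ee
Also $J_0\ge c_0R^{1-d}|\sum_{x\in\Lambda}\varphi(x)e^{ik\cdot x}|^2$ whenever
$\varepsilon(k)=E_j$.}

We first show that $\|G_0\|\le CR$, by a positive commutator \cite{mourre}. Let
$(H_{0,\Lambda}-i\Gamma-E_j)u=v$. The imaginary part of $\langle u,v\rangle$ gives
$\|\Gamma u\|^2\le\|u\|\|v\|$. Extend $u$ by zero. Then $(H_0-E_j)u=v+f$, where $f$
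lives on the layers $R$ and $R+1$, and $\|f\|\le C\|\Gamma u\|$. Each site of the
layer $R-1$ is the only interior neighbor of some surface site. The equation at
that surface site bounds the norm of $u$ on the layer $R-1$ by
$C(\|\Gamma u\|+\|v\|)$.

Let $X_i$ and $V_i=i[H_0,X_i]$ be the position and velocity operators, and let
$D=\frac12\sum_i(V_iX_i+X_iV_i)$. Since $i[H_0,D]=\sum_iV_i^2$, the preceding
bounds give
\[
\sum_i\|V_iu\|^2\le2|\langle v+f,Du\rangle|\le CR\,\|u\|\|v\|.
\]
The function $\sum_i4\sin^2k_i+(\varepsilon(k)-E_j)^2$ has a positive minimum,
because $E_j$ is not critical. Hence $\|u\|^2\le CR\|u\|\|v\|+C\|v\|^2$, so $G_0$
exists and $\|G_0\|\le CR$. It also follows that $\|\Gamma G_0\|^2\le CR$.

The $g$ block of $(K-z)^{-1}$ equals $G_0(1+YG_0)^{-1}$, where
$Y=\chi(z)I-(z-E_j)$. By (\ref{weak}), $\|Y\|\le3m|z-E_j|/w$. For small $c_0$ we
have $\|YG_0\|\le1/2$, and the Neumann series gives (\ref{peak}). For the last
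claim, apply $G_0^{-1}$ to the plane wave restricted to $\Lambda$. The result $q$
is supported on the surface and $\|q\|^2\le CR^{d-1}$. Since $G_0$ is a symmetric
matrix, $\sum\varphi\,e^{ik\cdot x}=\sum(G_0\varphi)\,q$, and the Schwarz
inequality finishes the proof.

Take, for example, $\varphi=|0,g\rangle$ and a time $T$ equal to a sufficiently
large power of $R$. By (B) the emission at each line is asymptotically that of the
empty lattice, over a width that is at least an inverse power of $R$. By
(\ref{dark}) the emission in $S$ is exponentially small. The contrast thus grows
exponentially with the size of the sample, in 2D and 3D as well as in 1D.

We now turn to $d\ge3$, where the lines have a width that survives the limit
$R\to\infty$. We use the main theorem of Ref.~\cite{oai}, which states the
following. Let the $\omega_x$ be independent and uniform on $[-1,1]$. For each
$d\ge3$ there are $\lambda_d>0$ and a nonempty open interval
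$U_d\subset(-2d,-2d+1/100)$ such that, for every $0<\lambda<\lambda_d$, the
spectrum of $H_0+\lambda\omega$ in $U_d$ is almost surely purely absolutely
continuous. By the symmetry of $\omega$ the same holds for $-\lambda$.

Take the uniform intensities $I_x=\bar I(1+\omega_x)$ and any distinct lines
$E_j\in U_d$. Choose $0<\theta\le\min(1/4,\lambda_d/2)$ so that every $E_j$ is at
distance at least $3\theta$ from the ends of $U_d$, and define the pass windows
\be
W={\textstyle\bigcup_j}\,(E_j-\theta w,\;E_j+\theta w).
\ee
Note that $\theta$ does not depend on $w$. Let $\mu_\varphi$ be the energy
distribution of $\varphi$ in the infinite medium.

{\it (C) For every $\bar I$ and almost every $w$ allowed by (\ref{ass}), the
following holds almost surely. The spectrum of $H$ in $W$ is purely absolutely
continuous. If $T/R^{3d}\to\infty$, then
\be
\lim_{R\to\infty}\int_\Delta J(E)\,dE=\mu_\varphi(\Delta)
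\label{pass}
\ee
for every initial state and every closed interval $\Delta\subset W$.}

For $E\in W$ different from the lines we have
\[
H_0+\chi(E)I-E=H_0+\lambda\omega-E',
\]
with $\lambda=\lambda(E)$ and $E'=E-\lambda$. By (\ref{weak}),
$0<|\lambda|<\lambda_d$ and $E'\in U_d$. This identity does not yet prove (C).
Each energy corresponds to a different Anderson model, and the two resolvents
differ as soon as the energy is complex. We therefore compare their boundary
values.

Let $B$ be the operator $H_0+\lambda\omega-E'$ with the origin deleted, and let $b$
be the indicator function of the neighbors of the origin. The Anderson Green
function at the origin is
\[
\frac1{\lambda\omega_0-E'-i\eta-F_1},\qquad
F_1=\langle b,(B-i\eta)^{-1}b\rangle.
\]
Call $(E',\lambda,\omega)$ {\it resonant} if $E'+F_1$ tends to a real number in
$(-|\lambda|,|\lambda|)$ as $\eta\downarrow0$. This is a Borel condition, and it
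does not involve $\omega_0$.

We claim that for fixed $0<|\lambda|<\lambda_d$ the set $Z$ of resonant $E'\in U_d$
almost surely has measure zero. Replace $\lambda\omega_0$ by a real number $v$, and
let $\mu_v$ be the resulting spectral measure at the origin. Its absolutely
continuous density vanishes almost everywhere on $Z$, because the boundary value of
$F_1$ is real there. Its singular part is carried by the energies where the Green
function diverges, that is, where $E'+F_1\to v$. This part misses $Z$ if
$|v|\ge|\lambda|$. For almost every $|v|<|\lambda|$ it vanishes on $U_d$, by the
quoted theorem. So $\mu_v(Z)=0$ for almost every $v$. The claim follows because
$\int\mu_v\,dv$ is Lebesgue measure \cite{sw}.

By Fubini's theorem, the resonant triples with $E'\in U_d$ and
$0<|\lambda|<\lambda_d$ form a null set. The shift $E=E'+\lambda$ preserves
measure. At fixed $E$ in a window, $1/\lambda$ is a nonconstant affine function of
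$w$, by (\ref{lam}) and (\ref{ass}). A second use of Fubini's theorem shows that,
for almost every $w$, the set
\[
Z'=\{E\in W:\ (E-\lambda(E),\lambda(E),\omega)\mbox{ is resonant}\}
\]
almost surely has measure zero. It does not depend on $I_0$.

For our model, at $z=E+i\eta$,
\[
G(0,0)=\frac1{\chi(z)I_0-z-F},\qquad F=\langle b,(B-i\eta M)^{-1}b\rangle,
\]
where $M=1+i[\chi(z)-\chi(E)]I/\eta$. The diagonal operator $M$ has $\re M\ge1$ and
stays bounded as $\eta\downarrow0$. Put $u=(B-i\eta M)^{-1}b$ and
$u_1=(B-i\eta)^{-1}b$. Then $\im F\ge\eta\|u\|^2$ and
\[
u-u_1=i\eta(B-i\eta)^{-1}(M-1)u.
\]
This identity gives $\|u_1\|\le C\|u\|$, and also
\be
|F-F_1|\le C\eta\|u_1\|\|u\|\le C'\,\im F.
\label{compare}
\ee
Thus, whenever $F$ has a real limit, $F_1$ has the same limit. The singular part of
the spectral measure $\mu$ of $|0,g\rangle$ is carried by the energies where
$G(0,0)$ diverges. At such an energy $E'+F\to\lambda\omega_0$, so $E\in Z'$ by
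(\ref{compare}). The lines themselves carry no weight. An eigenvector with
eigenvalue $E_j$ has $\psi_e=0$ by (\ref{ham}), hence $H_0\psi_g=E_j\psi_g$ and
$\psi_g=0$.

It remains to show that $\mu(Z')=0$. With $a=z+F$,
\[
\int_0^{2\bar I}G(0,0)\,dI_0=\frac{\ln(a-2\bar I\chi)-\ln a}{\chi}.
\]
Both arguments have imaginary part at least $\eta$ and modulus at most $C/\eta$.
Away from the lines $\im\chi^{-1}=O(\eta)$. The imaginary part of the right side is
therefore at most $\pi/|\chi|+O(\eta\ln\eta^{-1})$, locally uniformly in $E$. So
the average of $\mu$ over $I_0$ is absolutely continuous there, and $\mu(Z')=0$ for
almost every $I_0$. Translation invariance extends this to all $|x,g\rangle$, which
proves the first part of (C).

Absolute continuity says that atoms leave any fixed region. For (\ref{pass}) we
need them to leave a growing sample in a controlled time. Let
$A_t=e^{iK^\dagger t}e^{-iKt}$ be the survival operator and $n=(N+2)(2R+1)^d$ the
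number of states in the sample. We have $0\le A_t\le1$ and
\be
\dot A_t=i[H_\Lambda,A_t]-\Gamma A_t-A_t\Gamma\le0.
\label{surv}
\ee
Choose $t_0$ with $t_0/n^3\to\infty$ and $t_0/T\to0$, and set $\delta^2=n/t_0$.
Since $\tr A_0=n$, there is a time $t\le t_0$ at which $A=A_t$ satisfies
\[
-\tr\dot A=2\,\tr(\Gamma A)\le\delta^2.
\]
At that time $\|\dot A\|\le\delta^2$ and
$\|\Gamma A\|^2\le\tr(\Gamma A)\le\delta^2$. Extend $A$ by zero outside the sample.
The hopping across the surface acts on $\Lambda$ only through $\Gamma$. Together
with (\ref{surv}) this gives $\|[H,A]\|\le C\delta$. So $A$ is nearly conserved by
the dynamics of the infinite medium.

Let $\phi$ be a unit vector whose spectral measure has a bounded density. By
Plancherel's theorem, $\int|\langle v,e^{-iHs}\phi\rangle|^2ds\le C_\phi$ for every
unit vector $v$. Since $A_{t_0}\le A\le1_\Lambda$, for every $\tau>0$
\bea
\langle\phi,A_{t_0}\phi\rangle&\le&
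\frac1\tau\int_0^\tau\|1_\Lambda e^{-iHs}\phi\|^2ds+C\delta\tau\nonumber\\
&\le&C_\phi n/\tau+C\delta\tau.
\label{escape}
\eea
For $\tau=(n/\delta)^{1/2}$ the right side is $O((n^3/t_0)^{1/4})$, which tends to
zero. Such vectors are dense in the absolutely continuous subspace. Hence the
survival probability of $P_W\varphi$ at time $t_0$ tends to zero.

Now write, with $z=E+i/T$,
\[
\frac1\pi\im\langle\varphi,(K-z)^{-1}\varphi\rangle
=J(E)+\frac{\|(K-z)^{-1}\varphi\|^2}{\pi T}.
\]
As a measure in $E$, the left side converges weakly to $\mu_\varphi$, because the
resolvents of $K$ converge strongly to that of $H$ in the upper half plane. In the
last term, split $\varphi$ into $P_W\varphi$ and $(1-P_W)\varphi$. For the first
part, the integral over all $E$ equals $(2/T)\int_0^\infty e^{-2t/T}\langle
A_t\rangle\,dt$. It is at most $\langle A_{t_0}\rangle+2t_0\|\varphi\|^2/T$, which
tends to zero. For the second part, the integral over $\Delta$ is bounded by that
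of the corresponding left side. This tends to zero, since $(1-P_W)\varphi$ has no
spectral weight in $\Delta$. Equation (\ref{pass}) follows.

Statements (A) and (C) together describe the filter. For
$R^{3d}\ll T\le2^{R/4}$, a large sample emits the whole initial energy distribution
in $W$ and nothing in $S$. The mobility edges lie at distances between $\theta w$
and $256d^2Nw$ from the lines, and $w$ can be made as small as desired by weakening
the uniform fields.

A narrow window captures little of a generic initial state, but the pinned levels
offer a remedy. Let $u(x)=f(x/\ell)e^{ik\cdot x}$, where $\varepsilon(k)=E_j$ and
$f$ is smooth and compactly supported with $f(0)\ne0$. Load the packet
$\Psi_g=-cu$, $\Psi_j=\Omega u$, which is modeled on (\ref{plane}) and is stored
mostly in $s_j$ when $w$ is small. Then $(H-E_j)\Psi$ has only the $g$ component
$-c\zeta$, where $\zeta=(H_0-E_j)u$. With $\eta=\theta w$, the spectral theorem
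gives
\[
\|(1-P_W)\Psi\|^2\le\frac{2c^2}{\eta}\,\im\langle\zeta,G(E_j+i\eta)\zeta\rangle.
\]
The imaginary part of $G^{-1}$ is at most $-|\im\chi|I$. The Schwarz inequality
then bounds the last factor by $\sum_x|\zeta_x|^2/(|\im\chi|I_x)$. By (\ref{lam})
and (\ref{weak}), $|\im\chi|=|\chi|^2\,\im\chi^{-1}\ge4\eta/(9c^2)$. Therefore
\be
\frac{\|(1-P_W)\Psi\|^2}{\|\Psi\|^2}\le\frac{9\bar I^2}{2\theta^2}\,
\frac{\sum_x|\zeta_x|^2/I_x}{\sum_xI_x|u_x|^2},
\label{eff}
\ee
and the right side does not contain $w$. The function $\zeta$ is $O(1/\ell)$ and
is supported on $O(\ell^d)$ sites. For $p=d/(d+1)$ the mean of $I_x^{-p}$ is
finite. By the law of large numbers, the sum over these sites obeys
$\sum1/I_x\le(\sum I_x^{-p})^{1/p}=O(\ell^{d+1})$, while the denominator grows as
$\ell^d$. So (\ref{eff}) is almost surely $O(1/\ell)$. By (\ref{pass}), a cloud of
fixed size $\ell$ in a large sample is emitted into the windows with efficiency
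$1-O(1/\ell)$, however narrow they are.

We have shown that a random coupling to pinned levels makes a band-pass filter for
matter waves, with exactly transparent lines and Anderson localization between
them. Statements (A) and (B) hold in every dimension and include speckle intensity
statistics. Statement (C) gives the 3D random laser anticipated in Ref.~\cite{ps}.
It depends on the preprint \cite{oai}, whose proof we have not rechecked, and it
inherits from it the uniform intensity law and the interval $U_d$.

Our medium needs a lattice and additional internal states, and we have neglected
interactions and the decay of the pinned levels. The constants and the escape time
$R^{3d}$ are not optimized, and we have not determined the spectral type in the
narrow regions between $W$ and $S$. Whether the spatial correlations of a scalar
speckle potential alone can open a true window in 3D remains open.

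\end{document}
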